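# A SHARP DIAGONAL STABILITY THEOREM FOR WILSON–COWAN NETWORKS

Claude

*Autonomous unpublished manuscript*

**Abstract**

Lyapunov diagonal stability guarantees global stability of Hopfield networks and, by a very recent theorem, of firing-rate networks with unequal time constants. We determine how far this criterion reaches. An explicit gain is attached to every scalar neuron $\dot x=F(x,v)$. If no gain exceeds one, the criterion gives global exponential stability and input-to-state stability, and a frequency-domain version covers delays. If a gain exceeds one, some diagonally stable network containing that neuron has a periodic orbit. This yields the exact constant for the Wilson–Cowan equations with refractoriness. The same construction shows that the Hopfield and firing-rate models are not equivalent with respect to absolute stability, and that absolute stability of Lur'e systems is not preserved by duality.

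## 1. Introduction

Recurrent neural circuits are usually modelled in the *voltage (Hopfield) form* or in the *rate form* [3,11]:

$$T\dot y=-y+W\Phi(y)+u, \tag{1.1}$$

$$T\dot x=-x+\Phi(Wx+u). \tag{1.2}$$

Here $T$ is a positive diagonal matrix of time constants, and $\Phi$ acts componentwise with slopes in $[0,1]$. Forti and Tesi [4] proved that (1.1) is globally stable whenever $W-I$ is diagonally stable. The corresponding question for (1.2) goes back to Hu and Wang [12] and was restated as a conjecture in [16]. It was settled affirmatively in [1].

Two questions remain after [1], and to our knowledge neither has been answered. The first concerns the equations that Wilson and Cowan [18] actually proposed:

$$\tau_i\dot x_i=-x_i+(1-rx_i)\,S\big((Wx+u)_i\big). \tag{1.3}$$

The refractory factor $1-rx_i$ is commonly dropped, on the grounds that it essentially rescales the nonlinearity [15]. It also makes the relaxation rate depend on the input, so (1.3) is not of the form (1.2). *For which constants $\ell$ does diagonal stability of $\ell W-I$ make (1.3) globally stable?*

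The second question concerns the relation between (1.1) and (1.2). When $T$ commutes with $W$, the substitution $y=Wx+u$ links the two models [14,19]. For every $T$, their equilibria correspond and have the same linearized stability, and they now share the diagonal stability criterion. *Do they have the same absolute stability, that is, global stability for all $\Phi$ and $u$?*

This paper answers both questions. The exact constant for (1.3) is

$$\gamma=\sup_{a\ne v}\ \frac{|S(v)-S(a)|}{(1+rS(a))\,\big|\int_a^v(1+rS(\eta))\,d\eta\big|}. \tag{1.4}$$

For the usual sigmoids and $r>0$, it is strictly larger than the constant predicted by linearization. The answer to the second question is negative in both directions. Both answers come from one principle: in a network containing slow rectifying neurons, diagonal stability can exclude oscillations only if every neuron is passive with respect to the time derivatives of its signals.

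Section 2 develops the tools on single neurons and on periodic signals. Section 3 states the main results (Theorems 3.1 and 3.2). Section 4 applies them to Wilson–Cowan networks, to the models (1.1) and (1.2), and to dual Lur'e systems. Examples and conclusions occupy Sections 5 and 6. The longer proofs are in the Appendix.

**Notations**

- For $P=\operatorname{diag}(p_i)$ with $p_i>0$, we write $\langle a,b\rangle=\sum p_i\bar a_ib_i$. The associated vector and operator norms are $|\cdot|$ and $\|\cdot\|$.
- A real matrix $W-I$ is *diagonally stable* if, for some such $P$ and some $\mu>0$,
$$\langle\xi,W\xi\rangle\le(1-\mu)|\xi|^2\quad\text{for all }\xi\in\mathbb R^n. \tag{1.5}$$
- An *activation* is a map $\Phi(v)=(\varphi_1(v_1),\dots,\varphi_n(v_n))$ with each $\varphi_i$ nondecreasing and 1-Lipschitz. We put $[v]_+=\max\{v,0\}$.
- A system depending on $(\Phi,u)$ is *absolutely stable* if it has a globally asymptotically stable equilibrium for every activation $\Phi$ and every constant $u$.
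- $L^2$ and $H^1$ are the usual spaces of $2\pi$-periodic functions, $\oint$ is the integral over a period, and $\hat f(j)=\frac1{2\pi}\oint f(t)e^{-ijt}dt$.

## 2. Scalar Neurons and Periodic Responses

### 2.A. The Gain of a Neuron

A *neuron* is an equation $\dot x=F(x,v)$ on a closed interval $X\subseteq\mathbb R$, with input $v\in\mathbb R$, that satisfies the following hypotheses.

**(A1)** $F$ and $F_x$ are continuous. There are constants $0<d\le L$ such that $-L\le F_x\le-d$ and each $F(x,\cdot)$ is nondecreasing and $L$-Lipschitz.

**(A2)** For every $v$ there is $k(v)\in X$ with $F(k(v),v)=0$.

The rest point $k(v)$ is unique and $X$ is forward invariant. Two solutions with the same input approach each other at rate $d$.

A *Wilson–Cowan neuron* is $F=-x+(1-rx)S(v)$ with $S$ nondecreasing and globally Lipschitz. Either $r=0$ and $X=\mathbb R$, or $r>0$, $0\le S\le1$ and $X=[0,1/r]$.

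**Definition 2.1:** *The* **gain** *of a neuron is*

$$\gamma(F)=\sup_{a\ne v}\frac{|F(k(a),v)|}{J(a,v)},\qquad J(a,v)=\Big|\int_a^vF_x(k(a),\eta)\,d\eta\Big|.$$

Clearly $\gamma(F)\le L/d$. The gain does not depend on the time constant, since $\gamma(F/\tau)=\gamma(F)$. For a Wilson–Cowan neuron, $k=S/(1+rS)$ and $F(k(a),v)=(S(v)-S(a))/(1+rS(a))$, so the gain is (1.4). For $r=0$ it is the Lipschitz constant of $S$.

**Lemma 2.2:** *The function $k$ is nondecreasing and $\gamma(F)$-Lipschitz.*

**Proof:** By the mean value theorem, $F(k(a),v)=|F_x(\theta,v)|\,(k(v)-k(a))$ for some $\theta$ between $k(a)$ and $k(v)$. Hence $k$ is nondecreasing and $L/d$-Lipschitz. Moreover, $|k(v)-k(a)|\le\gamma(F)J(a,v)/|F_x(\theta,v)|$, and the right side is $\gamma(F)|v-a|(1+o(1))$ as $v\to a$. ◁

**Lemma 2.3:** *Let $\gamma(F)\le1$ and $0\le2\lambda\le d$. Let $v$ be locally Lipschitz and let $\dot x=F(x,v)$ with $x(0)=k(a_0)$. Then for all $t\ge0$,*

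$$\frac{e^{2\lambda t}}{2L}\dot x(t)^2\le\frac L2(v(0)-a_0)^2+\int_0^te^{2\lambda s}\Big(\dot x\dot v-\big(1-\tfrac\lambda d\big)\dot x^2\Big)ds. \tag{2.1}$$

**Proof:** Choose $b\ge|a_0|$ with $|v|\le b$ on $[0,t]$. The solution stays in $[k(-b),k(b)]$, so at each time $x=k(a)$ for some $|a|\le b$. The function $U(x,v)=\int_0^vF(x,\eta)d\eta$ is $C^1$, and $U(k(a),\cdot)$ is convex and minimal at $a$. Put $m(x)=\min_{|a|\le b}U(x,a)$ and

$$V=U(x,v)-m(x)=\int_a^vF(x,\eta)\,d\eta .$$

Both $V$ and $m(x(\cdot))$ are Lipschitz in time. Wherever $m(x(\cdot))$ is differentiable, it has the same derivative as $U(x(\cdot),a)$ with $a$ frozen, because it touches that function from below. Also $\dot x(v-a)\ge0$ and $F_x<0$. Therefore, almost everywhere,

$$\dot V=\dot x\dot v-|\dot x|J,\qquad J=J(a,v)\ge|\dot x|. \tag{2.2}$$

We claim that

$$\frac{\dot x^2}{2L}\le V\le\frac1d\Big(|\dot x|J-\frac{\dot x^2}2\Big). \tag{2.3}$$

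Suppose $v\ge a$; the other case is symmetric. The function $f(\eta)=F(x,\eta)$ is nondecreasing and $L$-Lipschitz, with $f(a)=0$ and $f(v)=\dot x$. This gives the lower bound. On $[a,v]$ we have $f(\eta)\le\min\{J(a,\eta),\dot x\}$ and $\partial_\eta J(a,\eta)\ge d$. Hence $d\,V\le\int_0^J\min\{\sigma,\dot x\}d\sigma=\dot xJ-\dot x^2/2$, which is the upper bound.

From (2.2), (2.3) and $2\lambda\le d$ we obtain $\dot V+2\lambda V\le\dot x\dot v-(1-\lambda/d)\dot x^2$. Integrating and using $V(0)\le L(v(0)-a_0)^2/2$ gives (2.1). ◁

**Lemma 2.4:** *Let $W$ satisfy (1.5) and let $k$ be an activation. Then $\rho(x)=x-k(Wx+u)$ is a bijection of $\mathbb R^n$, and*

$$|x-\tilde x|\le\frac{2+\|W\|}{\mu}\,|\rho(x)-\rho(\tilde x)|.$$

**Proof:** Put $\Delta=x-\tilde x$ and $e=\rho(x)-\rho(\tilde x)$. Since the slopes of $k$ lie in $[0,1]$,

$$0\le\langle\Delta-e,\,W\Delta-\Delta+e\rangle\le-\mu|\Delta|^2+(2+\|W\|)|\Delta||e|.$$

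This proves the estimate. Thus $\rho$ is injective with closed range. The range is open by invariance of domain. ◁

### 2.B. Closing the Loop Around Periodic Signals

**Definition 2.5:** *A* **unit** *is a time-invariant system of differential equations, with scalar input $v$ and scalar output $x$, that has exactly one $2\pi$-periodic solution for each $v\in L^2$. The resulting output map $\mathcal R:v\mapsto x$ is required to be continuous on $L^2$ and to send bounded subsets of $L^2$ to bounded subsets of $H^1$.*

Every neuron is a unit. Indeed, its period map is a contraction of $X$, and (A1) gives $\|\mathcal Rv-\mathcal R\tilde v\|_\infty\le C\|v-\tilde v\|_{L^2}$. A series connection of Lipschitz static maps and at least one stable strictly proper linear filter is also a unit. A *network of units* is obtained by imposing $v=Wx+u$.

The next result turns open-loop trajectories into an exact periodic orbit of a diagonally stable network.

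**Proposition 2.6:** *Let $\mathcal R_1,\dots,\mathcal R_m$ be units with weights $p_1,\dots,p_m>0$. Let $v_1,\dots,v_m$ be real trigonometric polynomials of degree at most $N$, where $N\ge1$, and put $x_l=\mathcal R_lv_l$. Suppose that $\mu\in(0,1)$ and $K>0$ satisfy*

$$\operatorname{Re}\langle\hat x(j),\hat v(j)\rangle<(1-\mu)|\hat x(j)|^2,\qquad 2|\hat v(j)|<K|\hat x(j)|,\qquad j=1,\dots,N. \tag{2.4}$$

*Then for all large $M$ there is a network of $M$ copies of each unit that has a periodic solution with nonconstant output. Its matrix $W$ satisfies (1.5) and $\|W\|\le K$, where each copy of $\mathcal R_l$ has weight $p_l$.*

Condition (2.4) requires a strict inequality at each of the frequencies $1,\dots,N$. Slow rectifying neurons allow us to replace these by a single inequality.

**Proposition 2.7:** *Let $\mathcal R_1$ be a unit, and let $v_1$ be a real trigonometric polynomial such that $x_1=\mathcal R_1v_1$ satisfies*

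$$\oint\dot x_1(\dot v_1-\dot x_1)\,dt<0. \tag{2.5}$$

*Let $H$ be a Wilson–Cowan neuron whose function $S$ is not affine. Then there are $N\ge2$ and $\tau>0$ such that the hypotheses of Proposition 2.6 hold with $m=N$ and $\mathcal R_2=\dots=\mathcal R_N=H/\tau$, for suitable inputs $v_2,\dots,v_N$, weights and constants $\mu,K$.*

## 3. A Sharp Diagonal Stability Theorem

### 3.A. The Class of Networks

Let $F_1,\dots,F_n$ be neurons, with common constants $d,L$ in (A1). We consider

$$\dot x_i=F_i(x_i,v_i)+w_i(t),\qquad v(t)=\int_{[0,h]}W(d\theta)\,x(t-\theta)+u. \tag{3.1}$$

Here $W$ is a real matrix-valued finite measure, $u$ is constant, and $w$ is a measurable, locally bounded disturbance. Solutions are continuous on $[-h,\infty)$ and take values in $\prod X_i$. A time-varying perturbation of $u$ can be absorbed into $w$, because each $F_i$ is Lipschitz. Put $\hat W(s)=\int e^{-s\theta}W(d\theta)$. We use two hypotheses.

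**(H1)** $\gamma(F_i)\le1$ for $i=1,\dots,n$.

**(H2)** There are a positive diagonal $P$ and $\mu>0$ such that $\operatorname{Re}\langle\xi,\hat W(i\omega)\xi\rangle\le(1-\mu)|\xi|^2$ for all $\xi\in\mathbb C^n$ and $\omega\in\mathbb R$.

Neither hypothesis involves the time constants. Without delays, (H2) says that $W-I$ is diagonally stable. We denote by $K$ the total variation of $W$ in the operator norm.

### 3.B. Main Results

**Theorem 3.1 (Sufficiency):** *Under (H1) and (H2), system (3.1) with $w=0$ has a unique equilibrium $x^*$. Let $0<\lambda<d/2$ satisfy $\lambda/d+K(e^{\lambda h}-1)<\mu$. Then there is $C$, depending only on $\lambda,d,L,\mu,K,h$, such that every solution obeys*

$$|x(t)-x^*|\le Ce^{-\lambda t}\max_{-h\le s\le0}|x(s)-x^*|+C\sup_{0\le s\le t}e^{-\lambda(t-s)}|w(s)|,\qquad t\ge0. \tag{3.2}$$

**Theorem 3.2 (Necessity):** *Let $F$ be a neuron with $\gamma(F)>1$, and let $H$ be any Wilson–Cowan neuron whose function $S$ is not affine. Then for some $\tau>0$ there is a delay-free network of copies of $F$ and $H/\tau$ such that $W-I$ is diagonally stable and the network has a nonconstant periodic solution.*

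Take $H=-x+[v]_+$, which has gain one. The two theorems then say that a neuron can be added to linear-threshold networks without invalidating the diagonal stability criterion **if and only if** its gain is at most one.

**Remark 3.3:**

**(a)** If $\gamma(F_i)\le\gamma_i$ with $\gamma_i>0$, apply Theorem 3.1 to the neurons $F_i(x,v/\gamma_i)$ and the coupling $\operatorname{diag}(\gamma_i)W$.

**(b)** Without delays, (3.2) holds for every $\lambda<d\min\{1/2,\mu\}$, with a constant that does not depend on $n$. For $\mu\le1/2$ this range is optimal, as $F=d(v-x)$ and $W=1-\mu$ show.

**(c)** Theorem 3.2 is a statement about networks of all sizes. It does not say that diagonal stability is necessary for an individual matrix $W$. We also do not claim that the periodic orbit is attracting.

**Comparison with existing results:** For $F_i=(\varphi_i(v)-x)/\tau_i$ and no delays, global exponential stability is the theorem of [1], and we claim no novelty for that case. Theorem 3.1 extends it to the largest class of neurons that Theorem 3.2 allows, and to delays.

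Passivity with respect to time derivatives is the δ-passivity of Fox and Shamma [5], which builds on [10]. When $\varphi$ is a projection, the function $V$ of Lemma 2.3 is a multiple of Fukushima's regularized gap function [6]. A related gap function appears in [16]. The treatment of high harmonics in Proposition 2.6 is in the spirit of rigorous harmonic balance [13].

A periodic orbit of a linear-threshold network was recently certified in [17] under total Hurwitz stability, a weaker hypothesis than diagonal stability. The networks of Theorem 3.2 oscillate under diagonal stability itself.

## 4. Consequences for Three Classes of Systems

### 4.A. Wilson–Cowan Networks

**Corollary 4.1 (Exact Constant for the Wilson–Cowan Equations):** *Fix a Wilson–Cowan neuron whose function $S$ is not affine, and let $\gamma$ be given by (1.4). For $\ell>0$ the following are equivalent:*

**(i)** *$\ell\ge\gamma$.*

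**(ii)** *System (1.3) has a globally exponentially stable equilibrium for all $n$, all $\tau_i>0$, all $u$, and all $W$ such that $\ell W-I$ is diagonally stable.*

**(iii)** *None of these systems has a nonconstant periodic solution.*

**Proof:** Replacing $S(v)$ by $S(v/\ell)$ and $(W,u)$ by $(\ell W,\ell u)$ leaves (1.3) unchanged and divides the gain by $\ell$. So (i) implies (ii) by Theorem 3.1, and (ii) clearly implies (iii). If (i) fails, Theorem 3.2 with $H=F$ contradicts (iii). ◁

**Remark 4.2:** Let $S\in C^2$ and $\gamma_0=\sup k'=\sup S'/(1+rS)^2$. Suppose that $\gamma_0W-I$ is diagonally stable. Then (1.3) has a unique equilibrium by Lemma 2.4. It is locally exponentially stable, by Theorem 3.1 applied to the linearization.

However, $\gamma>\gamma_0$ whenever $r>0$ and the supremum $\gamma_0$ is attained, say at $a$. To see this, put $q=1+rS$. Since $k''(a)=0$, for $v\downarrow a$ we have

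$$S(v)-S(a)=\int_a^vk'q^2=\gamma_0\,q(a)\int_a^vq+\tfrac12\gamma_0\,q(a)q'(a)(v-a)^2+o\big((v-a)^2\big),$$

and $q'(a)>0$. Thus the linearized constant does not guarantee global stability.

### 4.B. The Voltage Form and the Rate Form

**Theorem 4.3 (Non-Equivalence of the Two Models):**

**(a)** *There is a network $v=Wx+u$, with $W-I$ diagonally stable, that has a nonconstant periodic solution and in which each unit is either $\dot y=-y+v$, $x=[y]_+$ or $\tau\dot x=-x+[v]_+$.*

**(b)** *There is a pair $(W,T)$ such that (1.1) is absolutely stable, while (1.2) with $\Phi=[\cdot]_+$ has a nonconstant periodic solution for some $u$.*

**(c)** *There is a pair $(W,T)$ such that (1.2) is absolutely stable, while (1.1) with $\Phi=[\cdot]_+$ has a nonconstant periodic solution for some $u$.*

Part (a) shows that the theorems of [4] and [1] cannot be merged. Each holds for networks of one kind of neuron, but the conclusion fails when the two kinds are mixed.

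### 4.C. Dual Lur'e Systems

Consider a Lur'e system with Hurwitz matrix $A$, together with its dual:

$$\dot\zeta=A\zeta+B\Phi(C\zeta+u), \tag{4.1}$$

$$\dot\zeta=A^{\mathsf T}\zeta+C^{\mathsf T}\Phi(B^{\mathsf T}\zeta+u). \tag{4.2}$$

If $\Phi$ is replaced by arbitrary time-varying diagonal gains in $[0,1]$, the two systems are stable together (see [7]). The contraction certificates of [8] for the two neural models are likewise related by transposition. For time-invariant nonlinearities this symmetry breaks down.

**Theorem 4.4 (Failure of Duality):** *There are a Hurwitz matrix $A$ and matrices $B,C$ such that (4.2) is absolutely stable, while (4.1) with $\Phi=[\cdot]_+$ has a nonconstant periodic solution for some $u$.*

## 5. Examples and Applications

**Example 5.1:** Take $r=1$ and $S(v)=1/(1+e^{-v})$, whose Lipschitz constant is $1/4$. Then $k(v)=e^v/(1+2e^v)$ and $\gamma_0=1/8$. Evaluating (1.4) at $S(a)=1/5$, $S(v)=1/2$ gives a lower bound for $\gamma$. The inequality $1+S(a)\ge1$ gives an upper bound:

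$$0.134<\frac1{4\ln6.4}\le\gamma\le\sup\frac{S'}{1+S}=3-2\sqrt2<0.172.$$

So diagonal stability of $0.172\,W-I$ makes (1.3) globally exponentially stable for all time constants.

On the other hand, some network (1.3) with $W/8-I$ diagonally stable has a periodic orbit. The reduced model $T\dot x=-x+k(Wx+u)$ has the same equilibrium and is globally exponentially stable. Absorbing the refractory factor into the sigmoid can therefore remove an oscillation. ◁

**Example 5.2:** Divide a network satisfying (H1) into areas $a=1,\dots,N$. Suppose that the coupling inside area $a$ is instantaneous and satisfies (1.5) with $P_a$ and $\mu_a$. Suppose that the coupling from area $b$ to area $a\ne b$ has total variation at most $\beta_{ab}$ in the corresponding operator norm, and put $\beta_{aa}=0$. Assume the small-gain condition that the matrix $(\beta_{ab}/\mu_a)$ has spectral radius less than one.

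Then $\operatorname{diag}(\mu_a)-(\beta_{ab})$ is a nonsingular M-matrix. By [2], there are $q_a>0$ and $\mu>0$ such that

$$\sum_aq_a\Big(\mu_as_a^2-\sum_b\beta_{ab}s_as_b\Big)\ge\mu\sum_aq_as_a^2\quad\text{for all }s\in\mathbb R^N.$$

Hence (H2) holds with $P=\bigoplus q_aP_a$. The network is globally exponentially stable for all time constants and all constant delays between areas. No bound is imposed on the skew-symmetric part of the coupling inside an area. ◁

## 6. Conclusions

One number attached to each scalar neuron decides whether the diagonal stability criterion applies to it. This gives the exact constant for the Wilson–Cowan equations and a stability test for delayed networks that is independent of the time constants. The construction behind the necessity part also separates the voltage form from the rate form, and a Lur'e system from its dual.

The oscillating networks obtained here may be large. We do not know their smallest size, or whether their periodic orbits can be made attracting.

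## Appendix-Proofs

**Proof of Proposition 2.6:** The proof has three steps.

Step 1: A matrix for each frequency. For $a,b\in\mathbb C^m$ with $a\ne0$, define

$$\Pi\xi=\frac{\langle a,\xi\rangle}{|a|^2}a,\qquad B_0\xi=\frac{\langle a,\xi\rangle}{|a|^2}b,\qquad B(a,b)=B_0-B_0^*(I-\Pi),$$

where the adjoint refers to $\langle\cdot,\cdot\rangle$. The matrix $B=B(a,b)$ depends continuously on $(a,b)$, and

$$Ba=b,\qquad\|B\|\le\frac{2|b|}{|a|},\qquad\operatorname{Re}\langle\xi,B\xi\rangle=\operatorname{Re}\langle\Pi\xi,B_0\xi\rangle=|\Pi\xi|^2\,\frac{\operatorname{Re}\langle a,b\rangle}{|a|^2}. \tag{A.1}$$

Step 2: The high harmonics. Let $\mathcal B$ be the set of $\mathbb R^m$-valued $\psi\in L^2$ with $\|\psi\|_{L^2}\le\varepsilon$ and $\hat\psi(j)=0$ for $|j|\le N$. Put $x^\psi_l=\mathcal R_l(v_l+\psi_l)$. Choose $\varepsilon>0$ so small that (2.4) holds with $x^\psi$ in place of $x$ for all $\psi\in\mathcal B$. There is $C$ with $\|\dot x^\psi\|_{L^2}\le C$ on $\mathcal B$.

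For $M>2N$, define an $M$-periodic sequence of matrices $B^\psi(f)$, $f\in\mathbb Z$, by

$$B^\psi(j)=B\big(\hat x^\psi(j),\hat v(j)\big),\qquad B^\psi(-j)=\overline{B^\psi(j)},\qquad j=1,\dots,N,$$

and by $B^\psi(f)=0$ on all other residues modulo $M$. By (A.1) and (2.4), every $B^\psi(f)$ satisfies

$$\|B^\psi(f)\|\le K,\qquad\operatorname{Re}\langle\xi,B^\psi(f)\xi\rangle\le(1-\mu)|\xi|^2. \tag{A.2}$$

Define the real-valued function

$$\Theta(\psi)=\sum_{|f|>N}B^\psi(f)\,\hat x^\psi(f)\,e^{ift}.$$

Only frequencies $|f|\ge M-N$ contribute. Hence $\|\frac d{dt}\Theta(\psi)\|_{L^2}\le KC$ and $\|\Theta(\psi)\|_{L^2}\le KC/(M-N)$. For large $M$, the map $\Theta$ is therefore continuous from the closed convex set $\mathcal B$ into a compact subset of $\mathcal B$. Schauder's theorem gives a fixed point $\psi$.

Write $z=x^\psi$ and $B(f)=B^\psi(f)$. For every $f\ne0$, the $f$-th Fourier coefficient of $v+\psi$ equals $B(f)\hat z(f)$.

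Step 3: The network. The matrices $W_q=\frac1M\sum_{f=0}^{M-1}B(f)e^{-2\pi ifq/M}$, $q\in\mathbb Z_M$, are real. By Step 2 and $B(0)=0$,

$$(v+\psi)(t)=\sum_qW_q\,z(t+2\pi q/M)+\hat v(0).$$

Let $W$ be the block circulant matrix whose $(s,s+q)$ block is $W_q$. The shifted signals $z(t+2\pi s/M)$, $s\in\mathbb Z_M$, are then the outputs of a periodic solution of the network. They are nonconstant because $\hat z(1)\ne0$. The discrete Fourier transform in $s$ is unitary and reduces $W$ to the blocks $B(f)$. So (A.2) gives the stated bounds. ◁

**Proof of Proposition 2.7:** For an input $v$ with output $x$, put

$$c_j=\operatorname{Re}\big(\overline{\hat x(j)}\,(\hat v(j)-\hat x(j))\big).$$

It suffices to make the weighted sum of the numbers $c_j$ over all units negative for each $j=1,\dots,N$. Indeed, this forces the vectors $\hat x(j)$ to be nonzero, and (2.4) then holds for small $\mu$ and large $K$.

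Step 1: Slow neurons. Drive $H/\tau$ with a trigonometric polynomial $v$, and put $s=S\circ v$. The periodic solution is bounded uniformly in $\tau$, so $\dot x=O(1/\tau)$. Since $\oint H(x,v)dt=0$, it converges uniformly to $\bar x=\hat s(0)/(1+r\hat s(0))$ as $\tau\to\infty$. With $\beta=1-r\bar x>0$, we get $ij\tau\hat x(j)\to\beta\hat s(j)$ for $j\ge1$. Therefore

$$\tau c_j\to g_j:=\frac\beta j\operatorname{Im}\big(\hat s(j)\overline{\hat v(j)}\big).$$

The identity $\oint S(v)\dot v\,dt=0$ says that $\sum_{j\ge1}j^2g_j=0$.

Step 2: Exchange between two frequencies. Fix $j\ge2$. We claim that

$$\sigma:=\oint S(b+A\cos t)\cos jt\,dt\ne0\quad\text{for some }b,A.$$

Otherwise the integral vanishes identically for every mollification of $S$ as well. Differentiating $j$ times in $A$ at $A=0$ shows that the mollification has zero $j$-th derivative. It is then a globally Lipschitz polynomial, hence affine. So $S$ is affine, contrary to the hypothesis.

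Now take $v=b+A\cos t+\varepsilon\sin jt$. Then $g_j=\frac{\beta\varepsilon}{2j}\operatorname{Re}\hat s(j)$, and $\operatorname{Re}\hat s(j)\to\sigma/2\pi$ as $\varepsilon\to0$. Thus $g_j$ can be made nonzero with either sign. For this input, $g_l=0$ when $l\notin\{1,j\}$, and $g_1=-j^2g_j$ by Step 1.

Step 3: Conclusion. Let $c_j$ now refer to $(\mathcal R_1,v_1)$. By Parseval's identity, (2.5) means $\sum_{j\ge1}j^2c_j<0$. Choose $N\ge\max\{2,\deg v_1\}$ and $\eta>0$ such that

$$c_1+\sum_{j=2}^Nj^2(c_j+\eta)<0,\qquad c_j+\eta\ne0\quad(2\le j\le N). \tag{A.3}$$

For each $j=2,\dots,N$, choose an input $v_j$ as in Step 2 whose number $g_j$ has the sign opposite to $c_j+\eta$. Give it the weight $p_j=-\tau(c_j+\eta)/g_j>0$, and put $p_1=1$.

As $\tau\to\infty$, the weighted sum at each frequency $j=2,\dots,N$ tends to $-\eta$. The weighted sum at frequency $1$ tends to the negative number in (A.3). Any sufficiently large $\tau$ will do. ◁

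**Proof of Theorem 3.1:** By Lemma 2.2, $k=(k_1,\dots,k_n)$ is an activation. Equilibria are the zeros of $\rho(x)=x-k(\hat W(0)x+u)$, so Lemma 2.4 gives existence and uniqueness. After a translation we may assume $x^*=0$, $u=0$ and $k(0)=0$.

Fix $t_1>0$ and put

$$E=\max_{-h\le s\le0}|x(s)|+\sup_{0\le s\le t_1}e^{\lambda s}|w(s)|.$$

All estimates below hold on $[0,t_1]$, and $C$ denotes constants depending only on $\lambda,d,L,\mu,K,h$. Choose $\lambda_1\in(\lambda,d/2)$ such that

$$\nu:=\mu-\lambda_1/d-K(e^{\lambda_1h}-1)>0.$$

Step 1: A copy of the network started at rest. Let $\bar x(t)=x(\max\{t,0\})$ and $\bar v(t)=\int W(d\theta)\bar x(t-\theta)$. Then $\bar v$ is locally Lipschitz, $|\bar v(0)|\le KE$, and $\bar v=v$ for $t\ge h$. Consequently

$$\dot x_i=F_i(x_i,\bar v_i)+\bar w_i,\qquad|\bar w(t)|\le CEe^{-\lambda t}.$$

Define $z$ by $\dot z_i=F_i(z_i,\bar v_i)$, $z(0)=0$, and put $\xi=x-z$. Then $\dot\xi_i=-b_i(t)\xi_i+\bar w_i$ with $d\le b_i\le L$. Since $\lambda<d$,

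$$|\xi(t)|+|\dot\xi(t)|\le CEe^{-\lambda t}. \tag{A.4}$$

Step 2: Decay of the velocity. Extend $\dot z$ and $\dot\xi$ by zero to negative times, so that $\dot{\bar v}=W*\dot z+W*\dot\xi$ almost everywhere. We have $\|\hat W(i\omega-\lambda_1)-\hat W(i\omega)\|\le K(e^{\lambda_1h}-1)$. Apply Parseval's identity to $e^{\lambda_1s}\dot z(s)$ restricted to $[0,t]$. By (H2) and causality,

$$\int_0^te^{2\lambda_1s}\langle\dot z,W*\dot z\rangle\,ds\le\Big(1-\frac{\lambda_1}d-\nu\Big)\int_0^te^{2\lambda_1s}|\dot z|^2ds.$$

Now apply Lemma 2.3 to each $z_i$, with rate $\lambda_1$ and $a_0=0$, and sum with the weights $p_i$:

$$\frac{e^{2\lambda_1t}}{2L}|\dot z(t)|^2\le\frac L2K^2E^2+\int_0^te^{2\lambda_1s}\big(|\dot z|\,|W*\dot\xi|-\nu|\dot z|^2\big)ds.$$

The bracket is at most $|W*\dot\xi|^2/(4\nu)$, which is at most $CE^2e^{-2\lambda s}$ by (A.4). Hence $|\dot z(t)|\le CEe^{-\lambda t}$. By (A.4), the same bound holds for $\dot x$.

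Step 3: Decay of the state. By (A1), $|z-k(\bar v)|\le|\dot z|/d$. By Step 2,

$$|\bar v(t)-\hat W(0)x(t)|\le K\int_{t-h}^t|\dot{\bar x}|\,ds\le CEe^{-\lambda t}.$$

Therefore

$$|\rho(x(t))|\le|\xi|+|z-k(\bar v)|+|\bar v-\hat W(0)x|\le CEe^{-\lambda t}.$$

Lemma 2.4 gives $|x(t)|\le CEe^{-\lambda t}$. Taking $t=t_1$ proves (3.2). ◁

**Proof of Theorem 3.2:** By Propositions 2.6 and 2.7, it is enough to find a trigonometric polynomial for which the neuron $F$ satisfies (2.5).

Choose $a,b$ with $f:=|F(k(a),b)|>J(a,b)$, and put $U(x,v)=\int_a^vF(x,\eta)d\eta$. For a smooth periodic input, $\oint\frac d{dt}U(x,v)\,dt=0$. Hence

$$\oint\dot x(\dot v-\dot x)\,dt=I(v):=-\oint F(x,v)\big(F(x,v)+U_x(x,v)\big)dt.$$

The functional $I$ is defined for all bounded measurable periodic inputs. It is continuous under bounded almost everywhere convergence, since the outputs then converge uniformly.

Let $v_\delta=b$ on $[0,\delta]$ and $v_\delta=a$ on $(\delta,2\pi)$. As $\delta\to0$, the output converges uniformly to $k(a)$. On $(\delta,2\pi)$ we have $U_x=0$, so this interval contributes a nonpositive amount to $I$. On $[0,\delta]$, the function $-F(F+U_x)$ converges uniformly to $-f\,(f-J(a,b))<0$. Thus $I(v_\delta)<0$ for small $\delta$. A Fejér mean of $v_\delta$ of high order is the required polynomial. ◁

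**Proof of Theorem 4.3:**

Step 1: Part (a). Consider the unit $\dot y=-y+v$, $x=[y]_+$. Take $y=(2+\cos t)\sin t$ and $v=y+\dot y$. Since $y>0$ exactly on $(0,\pi)$ within a period,

$$\oint\dot x(\dot v-\dot x)\,dt=\int_0^\pi\dot y\,\ddot y\,dt=\tfrac12\big(\dot y(\pi)^2-\dot y(0)^2\big)=-4.$$

Proposition 2.7 with $H=-x+[v]_+$ supplies $\tau,\mu,K$ and data satisfying (2.4). Proposition 2.6 then proves (a). We keep these data fixed.

Step 2: The oscillating networks. Each unit of Step 1 consists of a static map $\varphi^1$, a first-order filter with time constant $1$ or $\tau$, and a static map $\varphi^2$. One of the two maps is the identity and the other is $[\cdot]_+$.

Attach the filter $(\varepsilon s+1)^{-1}$ to each unit, either at its output or at its input. The inequalities (2.4) are strict, so they persist with the same $\mu,K$ for all small $\varepsilon>0$. Proposition 2.6 gives a matrix $W_0$ that satisfies (1.5) and $\|W_0\|\le K$. The matrix and its size may depend on $\varepsilon$. Let $T_0$ be the diagonal matrix of the original time constants, and put

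$$W=\begin{pmatrix}0&W_0\\ I&0\end{pmatrix}.$$

With the filters at the outputs, the network is

$$T_0\dot s=-s+\Phi^1(W_0x+u^1),\qquad\varepsilon\dot x=-x+\Phi^2(s).$$

This is (1.2) with $T=\operatorname{diag}(T_0,\varepsilon I)$. With the filters at the inputs, the network is

$$\varepsilon\dot q=-q+W_0\Phi^2(y)+u^1,\qquad T_0\dot y=-y+\Phi^1(q).$$

This is (1.1) with $T=\operatorname{diag}(\varepsilon I,T_0)$. In both cases there is a nonconstant periodic solution.

This solution is bounded. We may therefore replace each identity activation by $[\cdot]_+$, after adding a large constant to its argument and compensating in $u$.

Step 3: Absolute stability of the other form. Let $\Phi^1,\Phi^2$ now be arbitrary activations and $u^1,u^2$ arbitrary inputs. Then $\Psi=\Phi^2(\Phi^1(\cdot)+u^2)$ is an activation. Below, $C$ and $\lambda$ depend only on $\mu,K,\tau$.

For (b), the voltage form is

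$$T_0\dot y=-y+W_0\Phi^2(q)+u^1,\qquad\varepsilon\dot q=-q+\Phi^1(y)+u^2.$$

With $e=q-\Phi^1(y)-u^2$, the first equation becomes

$$T_0\dot y=-y+W_0\Psi(y)+u^1+\delta,\qquad|\delta|\le K|e|. \tag{A.5}$$

For (c), the rate form is

$$\varepsilon\dot s=-s+\Phi^1(W_0x+u^1),\qquad T_0\dot x=-x+\Phi^2(s+u^2).$$

With $e=s-\Phi^1(W_0x+u^1)$, the second equation becomes

$$T_0\dot x=-x+\Psi(W_0x+u^1)+\delta,\qquad|\delta|\le|e|. \tag{A.6}$$

By Lemma 2.4, both equations have an equilibrium when $\delta=0$. Let $\zeta$ be the deviation of $y$, respectively $x$, from it. Write $\|f\|_t=\sup_{0\le s\le t}e^{\lambda s}|f(s)|$. We claim that, for suitable $\lambda>0$,

$$\|\zeta\|_t\le C\big(|\zeta(0)|+\|e\|_t\big). \tag{A.7}$$

For (A.6) this is Theorem 3.1. For (A.5) we use a Lur'e function, as in [4]. Center $\Psi$ at the equilibrium, and put $c=\mu/K^2$ and

$$V=\sum_ip_i(T_0)_{ii}\Big(\int_0^{\zeta_i}\Psi_i+\frac c2\zeta_i^2\Big).$$

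Since $\langle\Psi,\zeta\rangle\ge|\Psi|^2$ and $|\Psi|\le|\zeta|$,

$$\dot V\le-\mu|\Psi|^2-c|\zeta|^2+cK|\zeta||\Psi|+(1+c)|\zeta||\delta|\le-\tfrac c2|\zeta|^2+(1+c)|\zeta||\delta|.$$

The function $V$ is comparable to $|\zeta|^2$, so (A.7) follows.

In both cases $|\dot e+e/\varepsilon|\le C|\dot\zeta|\le C(|\zeta|+|e|)$ almost everywhere. For $\varepsilon\lambda\le1/2$ this gives

$$\|e\|_t\le|e(0)|+2\varepsilon C\big(\|\zeta\|_t+\|e\|_t\big). \tag{A.8}$$

The constants do not depend on $\varepsilon$, the dimension, the activations or the inputs. So for small $\varepsilon$ the loop gain of (A.7) and (A.8) is less than one, and

$$\|\zeta\|_t+\|e\|_t\le C\big(|\zeta(0)|+|e(0)|\big)\quad\text{for all }t.$$

This is global exponential stability, which completes (b) and (c). ◁

**Proof of Theorem 4.4:**

Step 1: The oscillating system. Let $Z$ be a $3\times3$ cyclic permutation matrix, let $e_1$ be the first basis vector, and let $\kappa>0$. Consider the unit

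$$\dot\zeta=\big(Z-(1+\kappa)I\big)\zeta+\kappa e_1[v]_+,\qquad x=\zeta_1. \tag{A.9}$$

Its periodic response is $x(t)=\int_0^{2\pi}g(\theta)[v(t-\theta)]_+d\theta$, where

$$g(\theta)=\frac\kappa3\sum_\sigma\frac{e^{\sigma\theta}}{1-e^{2\pi\sigma}}.$$

The sum runs over the eigenvalues $-\kappa$, $\sigma_0-\kappa$ and $\bar\sigma_0-\kappa$, with $\sigma_0=(-3+i\sqrt3)/2$. As $\kappa\to0$,

$$\frac3\kappa g''(\theta)\to2\operatorname{Re}\frac{\sigma_0^2e^{\sigma_0\theta}}{1-e^{2\pi\sigma_0}}.$$

The argument of the last fraction increases by $\sqrt3\pi>\pi$ over $(0,2\pi)$. We can therefore fix $\kappa$ and $\theta_0\in(0,2\pi)$ with $g''(\theta_0)<0$.

Let $w_0,w_1\ge0$ be smooth, nonzero periodic bumps with small disjoint supports near $0$ and $\theta_0$. Take $v=w_0-\alpha w_1$ with $\alpha>0$. Then $[v]_+=w_0$, so $x$ does not depend on $\alpha$, and $\ddot x<0$ on the support of $w_1$. Hence

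$$\oint\dot x(\dot v-\dot x)\,dt=\oint\dot x(\dot w_0-\dot x)\,dt+\alpha\oint\ddot x\,w_1\,dt<0$$

for large $\alpha$. Approximating $v$ in $C^1$ gives a trigonometric polynomial that satisfies (2.5).

Propositions 2.6 and 2.7 now give an oscillating network of units (A.9) and $\tau\dot x=-x+[v]_+$, whose matrix $W$ satisfies (1.5). It has the form (4.1) with $C=WC_0$. The matrices $A,B,C_0$ are block diagonal, and $A$ is Hurwitz.

Step 2: The dual system. Rescale the state of each block by $\kappa$ or $1/\tau$, respectively. Then (4.2) consists of the blocks

$$\dot\zeta=\big(Z^{\mathsf T}-(1+\kappa)I\big)\zeta+\kappa e_1v_i,\quad y_i=\zeta_1,\qquad\text{or}\qquad\tau\dot y_i=-y_i+v_i,$$

coupled by $x=\Phi(y+u)$ and $v=W^{\mathsf T}x$. The matrix $W^{\mathsf T}$ satisfies (1.5) with $P^{-1}$ in place of $P$. The static gains of the blocks are $\kappa(1+\kappa)^2/((1+\kappa)^3-1)$ and $1$, and both lie in $(0,1]$. So Lemma 2.4 provides an equilibrium.

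Center all variables at this equilibrium. Let $\varphi$ be the centered activation of block $i$, and put $G(s)=\int_0^s\varphi$, so that $0\le G(s)\le s^2/2$. For a block of the first kind put $V_i=\kappa^{-1}\sum_{l=1}^3G(\zeta_l)$. For a block of the second kind put $V_i=\tau G(y_i)$.

As in the Zames–Falb argument [9], convexity of $G$ gives

$$\sum_l\varphi(\zeta_l)\big((Z^{\mathsf T}\zeta)_l-\zeta_l\big)\le\sum_l\big(G((Z^{\mathsf T}\zeta)_l)-G(\zeta_l)\big)=0.$$

Since $s\varphi(s)\ge\varphi(s)^2$, both kinds of block satisfy $\dot V_i\le x_iv_i-x_i^2$. Summing with the weights $1/p_i$, we obtain

$$\frac d{dt}\sum_i\frac{V_i}{p_i}\le-\mu\sum_i\frac{x_i^2}{p_i}.$$

Thus the norm of $x$ in $L^2(0,\infty)$ is bounded by a constant times the initial deviation from equilibrium. The state is the response of a Hurwitz linear system to the input $x$. It is therefore bounded by a constant times the initial deviation and tends to zero. Hence (4.2) is absolutely stable. ◁
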